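\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\E}{\mathcal E_{\rm H}}
\newcommand{\eH}{e_{\rm H}}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H_N}
\newcommand{\tE}{\widetilde E_N}
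\newcommand{\ess}{\sigma_{\rm ess}}

\title[Bose gases with arbitrary Hartree minimizers]{The excitation spectrum of mean-field Bose gases with arbitrary Hartree minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-$N$ limit of the excitation spectrum of a trapped mean-field Bose gas, with no assumption on the minimizers of the Hartree functional. The ground state energy is given, up to $o(1)$, by the Hartree energy plus the least Bogoliubov energy over all minimizers. The limiting spectrum is a union over the minimizers: a Morse--Bott minimizer contributes the spectrum of its Bogoliubov Hamiltonian, and any other minimizer contributes a whole half-line. We also find how much condensation an excited state needs for Bogoliubov's theory to predict its energy. The number of excited particles has to be $o(N)$ at a Morse--Bott local minimizer, $o(N^{1/2})$ at a general local minimizer, and $o(N^{1/3})$ at a general stationary state. None of these exponents can be increased.
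\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^d$ be open and $\gH=L^2(\Omega)$. This paper is about the spectrum of
\[
H_N=\sum_{i=1}^NT_i+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j)
\]
on the bosonic space $\gH^N=\bigotimes^N_{\rm sym}\gH$, for large $N$. Our standing hypothesis is that of Nam and Seiringer \cite{NS}: $T\ge1$ is self-adjoint, $w$ is real, even and measurable, and
\begin{equation}\label{eq:w}
w(x-y)^2\le C_0(T\otimes1+1\otimes T)\quad\text{on }\gH^2 .
\end{equation}
The gas is called \emph{trapped} if $T$ has compact resolvent. For a trapped gas, $E_N=\inf\sigma(H_N)$ satisfies $E_N/N\to\eH$ (see \cite{LNR}), where $\eH$ is the minimum, over $\|u\|=1$, of the Hartree functional
\[
\E(u)=\langle u,Tu\rangle+\frac12\iint|u(x)|^2w(x-y)|u(y)|^2\,dx\,dy .
\]

According to Bogoliubov \cite{Bog}, the spectrum of $H_N-N\eH$ should be governed by the second quantization of the Hessian of $\E$. For a unique non-degenerate minimizer this was proved in \cite{Sei,GS,LNSS,DN}, and an expansion to all orders was obtained in \cite{BPS}. Nam and Seiringer \cite{NS} treated finitely many non-degenerate minimizers, as well as excited stationary states. They left two problems open.

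The first concerns degenerate minimizers, which occur when vortices break the symmetry of a rotating gas, and also at phase transitions. In that case even the bound $H_N\ge N\eH-C$ was not obtained in \cite{NS}. The second concerns eigenvectors that condense in a given stationary state. Their energies are related in \cite{NS} to the Bogoliubov spectrum when the number of excited particles is $o(N^{1/3})$. This condition was expected to be far from optimal, but no improvement was available, even under a non-degeneracy assumption.

The closest later results we know of address the first problem. Brooks and Seiringer \cite{BS} computed $E_N$ up to $o(1)$ for translation-invariant gases. They assume that the minimizers form a single orbit and that the Hessian vanishes only along this orbit, and they note that their method extends to other symmetry groups under the same condition on the Hessian. Deleporte \cite{Del} found the second term of the ground state energy for Toeplitz operators on compact K\"ahler manifolds with very general sets of minima. This covers bosons with finitely many one-particle states. He also counted low eigenvalues for two special geometries.

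Here we solve both problems. We identify the limit of the spectrum of $H_N-N\eH$ for every trapped gas. In general it is \emph{larger} than the union of the Bogoliubov spectra. We then show that the exponent $1/3$ improves to $1/2$ at local minimizers, and to $1$ at Morse--Bott ones, while for general stationary states it is optimal.

The strategy follows Melin \cite{Mel}: localize in phase space to a scale on which the symbol is quadratic. The resulting union of model spectra is familiar from the theory of limit operators, see \cite{LS}. What makes this possible in infinite dimensions is that only finitely many one-body observables have to be localized, and that these almost commute with the resolvent of $H_N$. We use the excitation map and the particle number cutoffs of \cite{LNSS}. From \cite{NS} we take the operator bound and the idea of separating condensates by powers of their occupation numbers.

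\section{Main results}

Let $\gQ=D(T^{1/2})$ and $\|z\|_T=\|T^{1/2}z\|$. We write $\langle A\rangle_\Psi=\langle\Psi,A\Psi\rangle$, and $\gamma^{(k)}_\Psi$ for the $k$-particle density matrix with trace one. Constants $c,C>0$ never depend on $N$. Unless we say otherwise, sequences may be indexed by any infinite set of values of $N$.

For a unit vector $u\in\gQ$ put $Q_u=1-|u\rangle\langle u|$ and
\[
\N_u=\dG(Q_u),\qquad \T_u=\dG(Q_uTQ_u),\qquad h_u=T+|u|^2*w-\mu_u,\qquad g_u=h_uu,
\]
where $\mu_u=\langle u,(T+|u|^2*w)u\rangle$. The vector $g_u$ lies in the dual of $\gQ$ and satisfies $\langle g_u,u\rangle=0$. We call $u$ \emph{stationary} if $g_u=0$. Let $k_u$ be the operator with kernel $u(x)w(x-y)\overline{u(y)}$, and let $K_u(x,y)=u(x)w(x-y)u(y)$. On the Fock space $\F_u$ over $u^\perp$, the Bogoliubov Hamiltonian is
\begin{gather*}
\bH_u=\dG\big(Q_u(h_u+k_u)Q_u\big)+\bK[K_u],\\
\bK[K]=\frac12\sum_{m,n\ge1}\langle e_m\otimes e_n,K\rangle\,a^\dagger(e_m)a^\dagger(e_n)+{\rm h.c.},
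\end{gather*}
where $(e_n)_{n\ge1}$ is an orthonormal basis of $u^\perp$. For stationary $u$, it is essentially self-adjoint on the space $\cD_u$ of finite-particle vectors in $D(\T_u)$; see Section \ref{sec:exp}. The excitation map of \cite{LNSS} is the unitary operator
\[
U_u:\gH^N\to\F_u^{\le N},\qquad \sum_{j=0}^N\frac{a^\dagger(u)^{N-j}}{\sqrt{(N-j)!}}\,\phi_j\mapsto\bigoplus_{j=0}^N\phi_j .
\]
It intertwines $\N_u$ and $\T_u$ on the two spaces. We extend $U_u^\dagger$ by zero to $\F_u$.

Let $u$ be a \emph{local minimizer}, that is, a minimizer of $\E$ among the unit vectors in some $\gQ$-neighbourhood of $u$. For small $z\in\gQ\cap u^\perp$ one has
\begin{equation}\label{eq:G}
\cG_u(z):=\E\Big(\frac{u+z}{\|u+z\|}\Big)-\E(u)=q_u(z)+O(\|z\|_T^3),
\end{equation}
where $q_u(z)=\langle z,(h_u+k_u)z\rangle+{\rm Re}\langle z\otimes z,K_u\rangle\ge0$. We consider local minimizers with
\begin{equation}\label{eq:gap}
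\inf\ess(h_u)>0 .
\end{equation}
This is automatic for trapped gases. It implies that the real vector space $\K_u=\{z:q_u(z)=0\}$ is finite-dimensional. We call $u$ \emph{non-degenerate} if $\K_u=\{0\}$. We call $u$ \emph{Morse--Bott} if the zero set of $\cG_u$ is, near $0$, a manifold of dimension $\dim_\R\K_u$. Non-degenerate minimizers are Morse--Bott. Define the closed set
\[
\Sigma(u)=\begin{cases}\sigma(\bH_u)&\text{if $u$ is Morse--Bott},\\ \sigma(\bH_u)+[0,\infty)&\text{otherwise.}\end{cases}
\]

Finally, a \emph{quasimode} of $A_N$ at $\lambda_N$ is a sequence of unit vectors with $\|(A_N-\lambda_N)\Psi_N\|\to0$. Eigenvectors are a special case.

\begin{theorem}[Collective excitations]\label{thm:local}
Let $u_0$ be a local minimizer satisfying \eqref{eq:gap}. Then $\bH_{u_0}$ is bounded from below, and the following statements hold.
\begin{enumerate}
\item[(i)] Let $\Psi_N$ be a quasimode of $H_N-N\E(u_0)$ at $\lambda_N$, with $\sup_N\lambda_N<\infty$. Then
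\begin{align*}
\langle\N_{u_0}\rangle_{\Psi_N}=o(N)\quad&\Longrightarrow\quad\dist(\lambda_N,\Sigma(u_0))\to0,\\
\langle\N_{u_0}\rangle_{\Psi_N}=o(N^{1/2})\quad&\Longrightarrow\quad\dist(\lambda_N,\sigma(\bH_{u_0}))\to0 .
\end{align*}
\item[(ii)] For every $\lambda\in\Sigma(u_0)$, the operator $H_N-N\E(u_0)$ has a quasimode at $\lambda$, defined for all large $N$, with $\langle\N_{u_0}\rangle_{\Psi_N}=o(N)$.
\item[(iii)] In (i), suppose that $u_0$ is non-degenerate, $\langle\N_{u_0}\rangle_{\Psi_N}=o(N)$ and $\lambda_N\to\lambda$. Then $\|1(|\bH_{u_0}-\lambda|>\eps)\,U_{u_0}\Psi_N\|\to0$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

No compactness of the system is assumed here. The half-line appears for the following reason. If $u_0$ is not Morse--Bott, the condensate can drift in a flat direction until the total energy has grown by any prescribed amount of order one, and the force acting on it remains negligible.

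We turn to the low-energy spectrum. Let $\M$ be the set of global minimizers and let $\bH_\M=\bigoplus_u\bH_u$, where the sum contains one $u\in\M$ from each class modulo phase. We denote min-max values by $\mu_\ell(\cdot)$. We shall use the weak quantum de Finetti theorem \cite[Section 2]{LNR}. It states that every sequence of unit vectors $\Psi_N\in\gH^N$ has a subsequence along which
\begin{equation}\label{eq:deF}
\gamma^{(k)}_{\Psi_N}\rightharpoonup_*\int|v^{\otimes k}\rangle\langle v^{\otimes k}|\,d\rho(v)\qquad\text{for all }k,
\end{equation}
for a phase-invariant Borel probability measure $\rho$ on the unit ball of $\gH$. We call $\rho$ a \emph{de Finetti measure} of the sequence.

\begin{theorem}[Excitation spectrum with arbitrary minimizers]\label{thm:global}
Let the gas be trapped. More generally, assume that \eqref{eq:gap} holds for all $u\in\M$, and that
\begin{equation}\label{eq:compact}
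\begin{gathered}
\text{$(\gamma^{(1)}_{\Psi_N})$ is relatively compact in trace norm}\\
\text{whenever $\|\Psi_N\|=1$ and $\langle H_N\rangle_{\Psi_N}\le N\eH+O(1)$.}
\end{gathered}
\end{equation}
Then $\Sigma=\bigcup_{u\in\M}\Sigma(u)$ is non-empty, closed and bounded from below, and the following statements hold.
\begin{enumerate}
\item[(i)] For every $\ell\ge1$, $\mu_\ell(H_N)-N\eH\to\mu_\ell(\bH_\M)$. In particular,
\begin{equation}\label{eq:gse}
E_N=N\eH+\min_{u\in\M}\inf\sigma(\bH_u)+o(1).
\end{equation}
\item[(ii)] The spectrum of $H_N-N\eH$ converges to $\Sigma$. That is, for every $\lambda\in\R$,
\[
\dist\big(\lambda,\sigma(H_N-N\eH)\big)\to\dist(\lambda,\Sigma).
\]
\item[(iii)] Let $\Psi_N$ be a quasimode of $H_N-N\eH$ at $\lambda_N\to\lambda$. Its de Finetti measures are supported in $\{u\in\M:\lambda\in\Sigma(u)\}$. If $\lambda<\inf\ess(\bH_\M)$, this set consists of finitely many non-degenerate minimizers $f_1,\dots,f_J$, up to phases, and
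\[
\dist\Big(\Psi_N,\ \sum_{j=1}^JU_{f_j}^\dagger\ker(\bH_{f_j}-\lambda)\Big)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For a trapped gas with finitely many non-degenerate minimizers, $\bH_\M$ has no essential spectrum, and we recover \cite[Theorem 4]{NS}. Parts (i) and (iii) show that ground states select those minimizers whose Bogoliubov energy is least. If one of these is degenerate, as on a circle of vortex states, all $\mu_\ell(H_N)-N\eH$ have the same limit. For Schr\"odinger operators with decaying potentials, \eqref{eq:compact} follows from the strict binding inequality of Hartree theory \cite[Theorem 1.1]{LNR}.
\end{remark}

Condition \eqref{eq:compact} fails for translation-invariant systems, but the formula for the energy survives.

\begin{theorem}[Translation-invariant gases]\label{thm:ti}
Let $\Omega=\R^d$ with $d\le3$, and $T=1-\Delta$. If $w(x)\to0$ as $|x|\to\infty$ and $\eH<1$, then \eqref{eq:gse} holds.
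\end{theorem}

This removes the uniqueness and non-degeneracy assumptions of \cite{BS} for these models. On the other hand, \cite{BS} allows more singular interactions than \eqref{eq:w}, and other kinetic energies.

For an arbitrary stationary state $u_0$, \cite[Theorem 3]{NS} shows that eigenvalues $\lambda_N$ of $H_N-N\E(u_0)$ approach $\sigma(\bH_{u_0})$ if the eigenvectors satisfy $\langle\N_{u_0}\rangle+|\lambda_N|=o(N^{1/3})$. Our last result shows that this exponent is sharp, and so is the exponent $1/2$ in Theorem \ref{thm:local}.

\begin{theorem}[Optimality]\label{thm:sharp}
There are trapped gases with bounded $w$ that have the following properties.
\begin{enumerate}
\item[(a)] There is a stationary state $u_0$ with invertible Hessian and $\sigma(\bH_{u_0})=\mathbb Z$. For all large $N$, $H_N-N\E(u_0)$ has an eigenvalue in $[c,\frac12]$ with an eigenvector satisfying $\langle\N_{u_0}\rangle\le N^{1/3}$.
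\item[(b)] The minimizer $u_0$ is unique up to a phase, and $\sigma(\bH_{u_0})\subset-\frac18+\frac12\mathbb N_0$. Every $\lambda\ge-\frac18$ is a limit of eigenvalues of $H_N-N\eH$ with eigenvectors satisfying $\langle\N_{u_0}\rangle=O(N^{1/2})$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:local}--\ref{thm:ti} concern energy windows of order one, and we do not obtain rates of convergence. Sections \ref{sec:exp} and \ref{sec:loc} contain the tools, and the theorems are proved in Sections \ref{sec:local}--\ref{sec:sharp}.

\section{Expansion around a moving condensate}\label{sec:exp}

In this section $u$ and $v$ range over a $\gQ$-bounded set of unit vectors, and the constants are uniform on this set.

By \eqref{eq:w} and the pointwise bound $|u\otimes v|^2\le|u\otimes v+v\otimes u|^2+|u\otimes u|^2+|v\otimes v|^2$, we have $\|w\,(u\otimes v)\|\le C\|u\|_T\|v\|_T$. Hence $|u|^2*w$, $k_u$ and $K_u$ are bounded and continuous in $u\in\gQ$, with values in $\mathcal B(\gQ,\gH)$, the Hilbert--Schmidt class and $\gH^2$, respectively. We also use the standard bounds
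\begin{equation}\label{eq:pair}
\|\bK[K]\Phi\|\le C\|K\|\,\|(\N_u+1)\Phi\|,\qquad\pm\bK[K]\le C\|K\|(\N_u+1).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:change}
Q_v\le2Q_u+2\|Q_uv\|^2,\qquad\T_v\le2\T_u+CN\|u-v\|_T^2\quad\text{on }\gH^N .
\end{equation}
For a bounded operator $A$ we have
\begin{equation}\label{eq:fluct}
\|(\dG(A)-N\langle u,Au\rangle)\Psi\|^2\le C\|A\|^2N\langle\N_u+1\rangle_\Psi .
\end{equation}
Indeed, with $A'=A-\langle u,Au\rangle$, the operator on the left equals $\dG(A'Q_u)+a^\dagger(Q_uAu)a(u)$, and each of the two terms obeys this bound.

\begin{lemma}[Expansion]\label{lem:exp}
As quadratic forms on $\gH^N$,
\begin{equation}\label{eq:exp}
H_N=N\E(u)+\dG\big(|g_u\rangle\langle u|+|u\rangle\langle g_u|\big)+U_u^\dagger(\bH_u+\cR_u)U_u ,
\end{equation}
where $\cR_u$ is symmetric on $\F_u^{\le N}$, changes $\N_u$ by at most two, and satisfies
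\begin{equation}\label{eq:R}
\|\cR_u\Phi\|^2\le CN^{-1}\langle\T_u\N_u^2+1\rangle_\Phi .
\end{equation}
\end{lemma}

\begin{proof}
For stationary $u$ this is \cite[Theorem 1]{NS}, where the constant depends only on $C_0$ and $\langle u,Tu\rangle$. In general, we define $\cR_u$ by \eqref{eq:exp}. Since
\[
\dG(T)=\langle u,Tu\rangle(N-\N_u)+\T_u+\dG\big(|Q_uTu\rangle\langle u|+{\rm h.c.}\big),
\]
the operator $\cR_u$ does not depend on $T$. Let $b=Q_u(|u|^2*w)u$, fix $\alpha\ge2\|u\|_T^2+\|b\|$ independently of $u$, and put
\[
T'=2Q_uTQ_u+\alpha-|b\rangle\langle u|-|u\rangle\langle b| .
\]
Then $T'\ge T$, $\langle u,T'u\rangle=\alpha$ and $Q_uT'Q_u\le CQ_uTQ_u$. Moreover $u$ is stationary for $T'$. The stationary case, applied to $T'$, gives \eqref{eq:R}.
\end{proof}

Taking the operator square root in \eqref{eq:R} yields, for every $\eps>0$,
\begin{equation}\label{eq:Rform}
\pm\cR_u\le\eps\T_u+C_\eps(\N_u^2/N+1).
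\end{equation}
In particular, if $u$ is stationary, there is a constant $C_1$ such that
\begin{equation}\label{eq:crude}
H_N\ge N\E(u)+\tfrac12\T_u-C_1(\N_u+1).
\end{equation}

From now on, $f(t)=\min\{1,2(1-t)_+\}$. The next lemma is a variant of the commutator estimate in \cite{NS}.

\begin{lemma}[Cutoff]\label{lem:cut}
If $u\in D(T)$ and $1\le M\le N$, then
\[
\|[H_N,f(\N_u/M)]\Psi\|^2\le CM^{-1}(1+N\|g_u\|^2)\langle\T_u+1\rangle_\Psi .
\]
\end{lemma}

\begin{proof}
Only $B=\dG(|g_u\rangle\langle u|+{\rm h.c.})+U_u^\dagger(\bK[K_u]+\cR_u)U_u$ contributes to the commutator. By \eqref{eq:pair}, \eqref{eq:fluct} and \eqref{eq:R},
\[
\|B\Psi\|^2\le C(1+N\|g_u\|^2)\langle(\T_u+1)(\N_u+1)\rangle_\Psi .
\]
Write $B=\sum_{|k|\le2}B_k$, where $B_k$ changes $\N_u$ by $k$. Each $B_k$ obeys the same bound, being an average of the operators $e^{-ikt}e^{it\N_u}Be^{-it\N_u}$. Finally,
\[
[B_k,f(\N_u/M)]=B_k\big(f(\N_u/M)-f((\N_u+k)/M)\big).
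\]
The last factor is at most $4/M$ in absolute value and vanishes for $\N_u>M+2$.
\end{proof}

The same cutoff shows that $\bH_u$ is essentially self-adjoint on $\cD_u$ when $u$ is stationary. Suppose that $\bH_u^\dagger\Phi=\pm i\Phi$. By \eqref{eq:pair}, each component of $\Phi$ lies in $D(\T_u)$. Thus $\Phi_M=f(\N_u/M)\Phi\in\cD_u$, and
\[
\|\Phi_M\|\le\|(\bH_u\mp i)\Phi_M\|=\|[\bK[K_u],f(\N_u/M)]\Phi\|\le C\|1(\N_u\ge M/2-2)\Phi\| .
\]
Letting $M\to\infty$ gives $\Phi=0$.

\begin{lemma}[Moving condensate]\label{lem:move}
Let $u_0$ be stationary. Let $v_N\to u_0$ in $\gQ$ be unit vectors with $\langle u_0,v_N\rangle>0$, $g_{v_N}\in\gH$ and $N\|g_{v_N}\|^2\to0$. Then there are unitary maps $W_N:\gH^N\to\F^{\le N}_{u_0}$ with $W_N\N_{v_N}W_N^\dagger=\N_{u_0}$ and $W_N\T_{v_N}W_N^\dagger\ge\frac12\T_{u_0}$ for large $N$, such that for each fixed $M$,
\[
\big\|\big(W_N(H_N-N\E(v_N))W_N^\dagger-\bH_{u_0}\big)\Phi\big\|\le o(1)\,\|(\T_{u_0}+1)^{1/2}\Phi\|
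\]
uniformly in $\Phi\in\cD_{u_0}\cap\F_{u_0}^{\le M}$. If $v_N=u_0$, then $W_N=U_{u_0}$.
\end{lemma}

\begin{proof}
We have $Tv_N=g_{v_N}+\mu_{v_N}v_N-(|v_N|^2*w)v_N\to Tu_0$ in $\gH$. Let $S_e=1-2|e\rangle\langle e|/\|e\|^2$ and $V_N=S_{u_0+v_N}S_{u_0}$. Then $V_N$ is unitary, $V_Nu_0=v_N$ and $\|T(V_N-1)\|\to0$. Consequently $\|V_N^\dagger TV_N-T\|\to0$.

Put $W_N=U_{u_0}(V_N^\dagger)^{\otimes N}$ and use \eqref{eq:exp} at $v_N$. On vectors with at most $M$ excitations, the linear term and $\cR_{v_N}$ are negligible by \eqref{eq:fluct} and \eqref{eq:R}. What remains is the quadratic Hamiltonian on $\F_{u_0}$ with one-body operator $V_N^\dagger(h_{v_N}+k_{v_N})V_N$ and pair kernel $(V_N^\dagger)^{\otimes2}K_{v_N}$. These differ from $h_{u_0}+k_{u_0}$ and $K_{u_0}$ by $o(1)$ in $\mathcal B(\gQ,\gH)$ and $\gH^2$, respectively.
\end{proof}

\section{Localization in phase space}\label{sec:loc}

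Fix a unit vector $u_0\in\gQ$ and a function $0\le\theta\in C_c^\infty(\R)$ with $\theta(0)=0$. The choice $\theta=0$ is allowed. Put
\begin{gather*}
\Theta=N\theta(\N_{u_0}/N),\qquad\tH=H_N+\Theta,\qquad\tE=\inf\sigma(\tH),\\
L=\tH-\tE+1,\qquad G=L^{-1}.
\end{gather*}
Note that $\tE\le N\E(u_0)$. The following bound rests on the positivity of $L$, and requires no lower bound on $\tE$.

\begin{lemma}[Resolvent commutator]\label{lem:comm}
Let $A$ be self-adjoint, of finite rank, with range in $\gQ$. Then $Y=N^{-1/2}\dG(A)$ satisfies $\|[G,Y]\|\le C$.
\end{lemma}

\begin{proof}
Let $X=\dG(A)$. We have $H_N=(N-1)^{-1}\sum_{i<j}(T_i+T_j+w_{ij})$. On the form domain of $T_i+T_j$, the operator $A_i+A_j$ and the form $T_i+T_j+w_{ij}$ are bounded. Hence $\pm[X,[X,H_N]]\le C\dG(T)$.

Next, $\|[X,\N_{u_0}]\|+\|[X,[X,\N_{u_0}]]\|\le CN$. By Duhamel's formula,
\[
\|[X,[X,e^{is\N_{u_0}/N}]]\|\le C(|s|+s^2).
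\]
The Fourier representation of $\theta$ then gives $\|[X,[X,\Theta]]\|\le CN$. Therefore
\[
\pm[Y,[Y,L]]\le CN^{-1}\dG(T).
\]

Since $e^{isA}-1$ takes values in $\ran A$, we have $e^{-isA}Te^{isA}\le CT$ uniformly in $s\in\R$. Also, by \eqref{eq:w}, $\dG(T)\le2H_N+CN\le CNL$. For $\Psi$ in the form domain, the function $\varphi(t)=\langle L\rangle_{e^{itY}\Psi}$ thus satisfies
\[
\varphi(t)\ge0,\qquad|\varphi''(t)|\le C\varphi(0)\qquad\text{for all }t.
\]
Taylor's formula at $t=\pm1$ gives $|\varphi'(0)|\le C\varphi(0)$, that is, $\pm i[L,Y]\le CL$. The claim follows from $[G,Y]=-G[L,Y]G$ and $G\le1$.
\end{proof}

Now let $P$ be a finite-rank projection with $u_0\in\ran P\subset\gQ$. Let $A_1=|u_0\rangle\langle u_0|,A_2,\dots,A_m$ be a Hilbert--Schmidt orthonormal basis of the self-adjoint operators on $\ran P$. Put $Y_j=N^{-1/2}\dG(A_j)$, so that $\|[Y_i,Y_j]\|\le2$. For $\xi\in\R^m$ define
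\[
\Delta_\xi(\Psi)^2=\sum_{j=1}^m\|(Y_j-\xi_j)\Psi\|^2,\qquad\Var(\Psi)=\min_\xi\Delta_\xi(\Psi)^2 .
\]

\begin{lemma}[Localization]\label{lem:loc}
For every $\Lambda\ge1$ there is $C_\Lambda$ with the following property. Let $R\ge C_\Lambda$, $E\le\tE+\Lambda$ and $\eta\in\R^m$. Let $\Psi$ be a unit vector with $\|(\tH-E)\Psi\|\le1/R$. Then there is a unit vector $\Psi'\in D(H_N)$ such that
\[
\|(\tH-E)\Psi'\|\le\frac{C_\Lambda}R,\qquad\Var(\Psi')\le C_\Lambda R^2,\qquad\Delta_\eta(\Psi')\le C_\Lambda(\Delta_\eta(\Psi)+1).
\]
\end{lemma}

\begin{proof}
We perform an unsharp joint measurement of the $Y_j$, in the manner of Arthurs and Kelly \cite{AK}. Put $\nu=(E-\tE+1)^{-1}$. For $R\ge2$ we have $(\Lambda+1)^{-1}\le\nu\le2$ and $\|(G-\nu)\Psi\|\le2/R$. Fix $\phi\in C_c^\infty(\R^m)$, supported in the unit ball, with $\|\phi\|_2=1$. Let $\phi_R(p)=R^{m/2}\phi(Rp)$ and
\[
\Xi(p)=\phi_R(p)e^{ip\cdot Y}\Psi,\qquad\Psi_\xi=(2\pi)^{-m/2}\int e^{-ip\cdot\xi}\,\Xi(p)\,dp .
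\]
By Plancherel's theorem, $\int\|B\Psi_\xi\|^2d\xi=\int\|B\Xi(p)\|^2dp$ for every bounded $B$. In particular $\int\|\Psi_\xi\|^2d\xi=1$. For $B=G-\nu$ and for $B=Y_j-\eta_j$, the commutator bounds give $\|Be^{ip\cdot Y}\Psi\|\le\|B\Psi\|+C|p|$. Hence
\[
\int\|(G-\nu)\Psi_\xi\|^2d\xi\le\frac C{R^2},\qquad\int\Delta_\eta(\Psi_\xi)^2d\xi\le C(\Delta_\eta(\Psi)+1)^2 .
\]
Moreover, $(\xi_j-Y_j)\Psi_\xi$ is the Fourier transform of
\[
(-i\partial_j-Y_j)\Xi=\Big(-i\partial_j\phi_R+\phi_R\int_0^1\big(e^{isp\cdot Y}Y_je^{-isp\cdot Y}-Y_j\big)ds\Big)e^{ip\cdot Y}\Psi .
\]
The integral over $s$ has norm at most $C|p|$. Thus $\int\Delta_\xi(\Psi_\xi)^2d\xi\le CR^2$.

Divide each of these three integrals by its upper bound and add them. We find $\xi$ such that $\Psi_\xi\neq0$ and $\Phi=\Psi_\xi/\|\Psi_\xi\|$ satisfies
\[
\|(G-\nu)\Phi\|\le C/R,\qquad\Delta_\xi(\Phi)\le CR,\qquad\Delta_\eta(\Phi)\le C(\Delta_\eta(\Psi)+1).
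\]
For $R$ large we have $\|G\Phi\|\ge\nu/2$, and we take $\Psi'=G\Phi/\|G\Phi\|$. The first claim follows from $(\tH-E)G=-\nu^{-1}(G-\nu)$. The other two follow from Lemma \ref{lem:comm}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}: Collective excitations}\label{sec:local}

In this section $u_0$ is a local minimizer satisfying \eqref{eq:gap}. We write $\bH,q,\K,\cG$ for the objects attached to $u_0$, and abbreviate $Q_0=Q_{u_0}$, $\N_0=\N_{u_0}$, $\T_0=\T_{u_0}$.

\begin{lemma}[Coercivity up to finitely many modes]\label{lem:gard}
The space $\K$ is finite-dimensional. There are $c,\kappa>0$ and a finite-rank projection $P$ with $\{u_0\}\cup\K\subset\ran P\subset\gQ$ such that
\begin{align}
q(z)&\ge c\|z\|_T^2-\kappa\|Pz\|^2,\label{eq:gard1}\\
\bH_u&\ge2c\,\T_u-\kappa\big(\dG(Q_uPQ_u)+1\big)\label{eq:gard2}
\end{align}
for all $z\in\gQ\cap u_0^\perp$ and all unit vectors $u$ in a $\gQ$-neighbourhood of $u_0$.
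\end{lemma}

\begin{proof}
The operator $h_{u_0}+k_{u_0}$ has strictly positive essential spectrum. Hence it is bounded below by $c'-\kappa P$, where $c'>0$ and $P$ is a finite-rank spectral projection. It is also bounded below by $T/2-C$. A convex combination of the two bounds gives $h_{u_0}+k_{u_0}\ge4cT-\kappa P$. By continuity, $h_u+k_u\ge3cT-\kappa P$ for $u$ near $u_0$.

Enlarge $P$ so that $K'=(P\otimes P)K_{u_0}$ is close to $K_{u_0}$. By \eqref{eq:pair}, $\bK[K_u-K']\ge-c(\N_u+1)$ for $u$ near $u_0$. The operator $\bK[K']$ involves only the finitely many modes $a(Q_ue)$ with $e\in\ran P$, so it is bounded below by $-C(\dG(Q_uPQ_u)+1)$. This proves \eqref{eq:gard2} with a larger $\kappa$, and the same splitting proves \eqref{eq:gard1}.

By \eqref{eq:gard1}, $P$ is injective on $\K$, so $\dim\K<\infty$. Finally we enlarge $P$ so that its range contains $u_0$ and $\K$.
\end{proof}

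Let $\pi$ be the projection onto $\K$ that is orthogonal for ${\rm Re}\langle\cdot,\cdot\rangle$. We decompose $z\in\gQ\cap u_0^\perp$ as $z=x+y$ with $x=\pi z$, and write $\iota(z)=(u_0+z)/\|u_0+z\|$. The next lemma is a Lyapunov--Schmidt reduction.

\begin{lemma}[Reduction to the kernel]\label{lem:LS}
Near $0\in\K$ there is a smooth map $x\mapsto y(x)\in\ker\pi$ with $y(0)=0$, such that $F(x)=\cG(x+y(x))$ and $v(x)=\iota(x+y(x))$ satisfy
\begin{gather}
\cG(x+y)\ge F(x)+c\|y-y(x)\|_T^2\quad\text{for small $x$ and $y$},\label{eq:LS1}\\
0\le F(x)\le C|x|^4,\qquad\|g_{v(x)}\|^2\le C|x|^2F(x).\label{eq:LS2}
\end{gather}
The minimizer $u_0$ is Morse--Bott if and only if $F$ vanishes identically near $0$.
\end{lemma}

\begin{proof}
First, $q\ge c\|\cdot\|_T^2$ on $\ker\pi$. Otherwise there are $y_n\in\ker\pi$ with $\|y_n\|_T=1$ and $q(y_n)\to0$. Since $q\ge0$ is weakly lower semicontinuous, every weak limit point lies in $\K\cap\ker\pi=\{0\}$. Thus $Py_n\to0$, which contradicts \eqref{eq:gard1}.

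The function $\cG$ is smooth near $0$, and by the above it is uniformly convex in $y$ there. The implicit function theorem provides the critical point $y(x)$ of $\cG(x+\cdot)$, and \eqref{eq:LS1} follows. Since $\K$ is the null space of the bilinear form of $q$, we have $y(x)=O(|x|^2)$ and $F(x)=O(|x|^3)$. As $F\ge0$, its cubic Taylor term vanishes. So $F=O(|x|^4)$, $\nabla F=O(|x|^3)$ and $D^2F=O(|x|^2)$.

We now use Glaeser's argument \cite{Gla}. Let $x\ne0$ and $\tau=1/(C'|x|^2)$ with $C'$ large. Then $\tau|\nabla F(x)|\le|x|$, and Taylor's formula gives
\[
0\le F(x-\tau\nabla F(x))\le F(x)-\tfrac\tau2|\nabla F(x)|^2 .
\]
Hence $|\nabla F(x)|^2\le C|x|^2F(x)$. At $z=x+y(x)$ we have, for all $\zeta\in\gQ\cap u_0^\perp$,
\[
\frac{2\,{\rm Re}\langle g_{v(x)},\zeta\rangle}{\|u_0+z\|}=D\cG(z)\zeta=\nabla F(x)\cdot\pi\zeta .
\]
Together with $\langle g_{v(x)},u_0+z\rangle=0$, this shows that $g_{v(x)}\in\gH$ and $\|g_{v(x)}\|\le C|\nabla F(x)|$. This proves \eqref{eq:LS2}.

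By \eqref{eq:LS1}, the zero set of $\cG$ near $0$ is the graph of $y$ over $\{F=0\}$. By invariance of domain, it is a manifold of dimension $\dim\K$ exactly when $\{F=0\}$ is a neighbourhood of $0$ in $\K$.
\end{proof}

We use Section \ref{sec:loc} with the projection $P$ of Lemma \ref{lem:gard}. Given a small $\delta>0$, we choose $\theta$ so that
\[
\theta=0\ \text{on }(-\infty,\delta],\qquad\theta(s)\ge C_1(s-2\delta)\ \text{on }[0,1].
\]
Then \eqref{eq:crude} gives
\begin{equation}\label{eq:pen}
\tH\ge N\E(u_0)+\tfrac12\T_0-2C_1\delta N-C_1 .
\end{equation}
The following lemma is the key step. It says that a localized state of bounded excitation energy has only $O(1)$ particles outside its own condensate.

\begin{lemma}[Condensation of localized states]\label{lem:cond}
If $\delta$ is small enough, the following holds for every $\Lambda\ge1$ and all $N\ge N(\Lambda)$. Let $\Psi$ be a unit vector with
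\[
\langle\tH\rangle_\Psi\le N\E(u_0)+\Lambda,\qquad\Var(\Psi)\le\Lambda .
\]
Let $u$ be a unit eigenvector of $\gamma=\gamma_\Psi^{(1)}$ for its largest eigenvalue, with $\langle u_0,u\rangle\ge0$. Then $u=\iota(z)$ with $z$ in the region where Lemma \ref{lem:LS} applies and $\cG\ge0$, and
\begin{equation}\label{eq:cond}
\langle\tH\rangle_\Psi\ge N\E(u_0)+N\cG(z)+\tfrac c2\langle\T_u\rangle_\Psi-C_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $\delta$, $\theta$ and $\Lambda$, and all expectations are taken in $\Psi$. By \eqref{eq:pen}, $\langle\T_0\rangle\le C\delta N$ for large $N$. So the largest eigenvalue $\lambda_1$ of $\gamma$ is at least $1-C\delta\ge\frac12$. From $\lambda_1|u\rangle\langle u|\le\gamma$ we get $\|Q_0u\|_T^2\le C\delta$, and hence $\|u-u_0\|_T^2\le C\delta$. For small $\delta$, Lemmas \ref{lem:gard} and \ref{lem:LS} therefore apply.

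The linear term in \eqref{eq:exp} has expectation zero, because $\gamma u=\lambda_1u$ and $\langle g_u,u\rangle=0$. Using \eqref{eq:Rform}, \eqref{eq:gard2} and $\Theta\ge0$, we obtain
\[
\langle\tH\rangle\ge N\E(u)+c\langle\T_u\rangle-\kappa\langle\dG(Q_uPQ_u)\rangle-CN^{-1}\langle\N_u^2\rangle-C .
\]
Since $\N_u\le\T_u$, it suffices to prove
\begin{equation}\label{eq:two}
\langle\dG(Q_uPQ_u)\rangle\le C\delta\langle\N_u\rangle+C\Lambda,\qquad N^{-1}\langle\N_u^2\rangle\le C\delta\langle\N_u\rangle+C\Lambda .
\end{equation}

\noindent{\bf First bound.} The operator $\sum_jA_j\otimes A_j$ is $P\otimes P$ times the exchange of the two factors, and $\sum_jA_j^2=(\Tr P)P$. By Bose symmetry,
\[
\sum_j\dG(A_j)^2=\dG(P)^2+(\Tr P-1)\dG(P)\ge\dG(P)^2 .
\]
With $\gamma_P=P\gamma P$, it follows that
\[
(\Tr\gamma_P)^2-\Tr(\gamma_P^2)\le\Var(\Psi)/N\le\Lambda/N .
\]
Write $\gamma=\lambda_1|u\rangle\langle u|+\gamma'$ with $\gamma'=Q_u\gamma Q_u$. Expanding the squares, we see that the left side is at least
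\[
2\lambda_1\big(\|Pu\|^2\Tr(P\gamma')-\langle Pu,\gamma'Pu\rangle\big).
\]
Since $\gamma'u=0$ and $\|(1-P)u\|^2\le\|Q_0u\|^2\le C\delta$, we have $\langle Pu,\gamma'Pu\rangle\le C\delta\Tr\gamma'$. Therefore $N\Tr(P\gamma')\le C\delta N\Tr\gamma'+C\Lambda$, which is the first bound in \eqref{eq:two}.

\smallskip\noindent{\bf Second bound.} By \eqref{eq:change}, $Q_u\le2Q_0+C\delta$. Hence
\[
\N_u^2=\N_u+\sum_{i\ne k}(Q_u)_i(Q_u)_k\le N+C\delta N\N_u+2\big(\N_0\N_u-\dG(Q_0Q_u)\big).
\]
As $\N_0=N-\sqrt NY_1$, we have $\|(\N_0-\langle\N_0\rangle)\Psi\|^2\le\Lambda N$. Also $\langle\N_0\rangle\le C\delta N$. Consequently
\[
\|\N_u\Psi\|^2\le3N+C\delta N\langle\N_u\rangle+2\sqrt{\Lambda N}\,\|\N_u\Psi\| ,
\]
which gives the second bound in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We fix $\delta$ as in Lemma \ref{lem:cond}.

\smallskip\noindent{\bf Step 1} (Lower bound). Apply Lemma \ref{lem:loc} with $E=\tE$ and a fixed large $R$ to an approximate ground state of $\tH$. We obtain a unit vector with bounded variance and with energy at most $\tE+C\le N\E(u_0)+C$. By \eqref{eq:cond},
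\begin{equation}\label{eq:lower}
\tE\ge N\E(u_0)-C .
\end{equation}

\noindent{\bf Step 2} (Localizing a quasimode). Let $\Psi_N$ be as in (i), with $n_N:=\langle\N_0\rangle_{\Psi_N}=o(N)$. By \eqref{eq:crude}, $\langle\T_0\rangle_{\Psi_N}=o(N)$. By Lemma \ref{lem:cut}, the normalization $\Psi_N^\circ$ of $f(\N_0/(\delta N))\Psi_N$ is again a quasimode at $\lambda_N$. It satisfies $\|\Psi_N^\circ-\Psi_N\|\to0$ and $\Theta\Psi^\circ_N=0$. So it is a quasimode of $\tH-N\E(u_0)$ as well, and \eqref{eq:lower} implies
\begin{equation}\label{eq:lambda}
\liminf_{N\to\infty}\lambda_N\ge-C ,
\end{equation}
with $C$ independent of the quasimode.

Let $\eta_j=\sqrt N\langle u_0,A_ju_0\rangle$. By \eqref{eq:fluct}, $\Delta_\eta(\Psi_N^\circ)^2\le C(n_N+1)$. Fix a large $R$. By \eqref{eq:lower} we may apply Lemma \ref{lem:loc}, with $\Lambda$ independent of $N$ and $R$. For large $N$ it gives unit vectors $\Psi_N'$ with
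\begin{equation}\label{eq:prime}
\begin{gathered}
\|(\tH-N\E(u_0)-\lambda_N)\Psi'_N\|\le C/R,\\
\Var(\Psi'_N)\le CR^2,\qquad\Delta_\eta(\Psi'_N)^2\le C(n_N+1).
\end{gathered}
\end{equation}
Here and below, $C$ is independent of $R$, while $C_R$ may depend on it.

\smallskip\noindent{\bf Step 3} (Locating the condensate). Lemma \ref{lem:cond} provides $u_N=\iota(z_N)$, with $z_N=x_N+y_N$, such that
\[
N\cG(z_N)+\langle\T_{u_N}\rangle_{\Psi_N'}\le C_R .
\]
As $u_N$ is an eigenvector of $\gamma_N=\gamma^{(1)}_{\Psi'_N}$, we have $\|\gamma_N-|u_N\rangle\langle u_N|\|\le C_R/N$. The last bound in \eqref{eq:prime} implies $\|P\gamma_NP-|u_0\rangle\langle u_0|\|^2\le C(n_N+1)/N$. We combine the two bounds, apply the operators to $u_0$, and project with $Q_0$. Since $\K\subset\ran P$, this yields
\begin{equation}\label{eq:x}
|x_N|^2\le\|Pz_N\|^2\le C_R(n_N+1)/N\to0 .
\end{equation}

Put $v_N=v(x_N)$ and $s_N=NF(x_N)=N\E(v_N)-N\E(u_0)$. By \eqref{eq:LS1}, $0\le s_N\le C_R$ and $\|u_N-v_N\|_T^2\le C_R/N$. So \eqref{eq:change} gives
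\begin{equation}\label{eq:Tv}
\langle\T_{v_N}\rangle_{\Psi'_N}\le C_R .
\end{equation}
By \eqref{eq:LS2} and \eqref{eq:x}, $v_N\to u_0$ in $\gQ$ and $N\|g_{v_N}\|^2\le C|x_N|^2s_N\to0$. Thus Lemma \ref{lem:move} applies. Moreover,
\begin{equation}\label{eq:s}
s_N=0\ \text{ if $u_0$ is Morse--Bott},\qquad s_N\le C_R(n_N+1)^2/N\ \text{ in all cases}.
\end{equation}

\noindent{\bf Step 4} (Proof of (i)). Fix $M\ge1$ and put $f_N=f(\N_{v_N}/M)$. We first show that $\|f_N\Theta\|\to0$. Let $\eps_N=\|Q_0-Q_{v_N}\|$, which tends to zero. We have $e^{Q_0}\le(1+2\eps_N)e^{Q_{v_N}}$. Taking tensor powers gives $e^{\N_0}\le e^{2\eps_NN}e^{\N_{v_N}}$. Since $\Theta$ vanishes for $\N_0\le\delta N$,
\[
\|\Theta f_N\|^2\le CN^2e^{-\delta N+2\eps_NN+M}\to0 .
\]

With $E=N\E(u_0)+\lambda_N$ we write
\[
(H_N-E)f_N\Psi_N'=f_N(\tH-E)\Psi_N'-f_N\Theta\Psi_N'+[H_N,f_N]\Psi_N' .
\]
Let $\Phi_N=W_Nf_N\Psi_N'\in\cD_{u_0}$. By \eqref{eq:prime}, \eqref{eq:Tv} and Lemmas \ref{lem:cut} and \ref{lem:move},
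\[
\|(\bH+s_N-\lambda_N)\Phi_N\|\le\frac CR+\frac{C_R}{\sqrt M}+o(1),\qquad\|\Phi_N\|^2\ge1-\frac{C_R}M .
\]
Letting $N\to\infty$ and then $M\to\infty$, we find
\[
\limsup_{N\to\infty}\dist\big(\lambda_N,\sigma(\bH)+s_N\big)\le C/R .
\]
By \eqref{eq:s}, $\sigma(\bH)+s_N\subset\Sigma(u_0)$, and $s_N\to0$ if $n_N=o(N^{1/2})$. Since $R$ is arbitrarily large, both statements in (i) follow.

\smallskip\noindent{\bf Step 5} (Proof of (ii)). Write $\lambda=\lambda'+s$ with $\lambda'\in\sigma(\bH)$ and $s\ge0$, where $s=0$ in the Morse--Bott case. If $s=0$, take $v_N=u_0$. If $s>0$, then $F$ takes positive values arbitrarily close to $0$. By the intermediate value theorem, there are points $x_N\to0$ with $F(x_N)=s/N$ for all large $N$. Take $v_N=v(x_N)$. By \eqref{eq:LS2}, Lemma \ref{lem:move} applies.

Given $\eps>0$, choose a unit vector $\Phi\in\cD_{u_0}$ with $\|(\bH-\lambda')\Phi\|\le\eps$. Then
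\[
\limsup_{N\to\infty}\|(H_N-N\E(u_0)-\lambda)W_N^\dagger\Phi\|\le\eps ,
\]
and $\langle\N_0\rangle_{W_N^\dagger\Phi}=o(N)$ by \eqref{eq:change}. A diagonal argument proves (ii). Together with \eqref{eq:lambda}, this also shows that $\bH$ is bounded from below.

\smallskip\noindent{\bf Step 6} (Proof of (iii)). If $\K=\{0\}$, then $q\ge c\|\cdot\|_T^2$. For small $\tau>0$, $u_0$ remains a local minimizer satisfying \eqref{eq:gap} when $T$ is replaced by $T+1-\tau Q_0TQ_0$, and \eqref{eq:w} persists with a larger $C_0$. The semiboundedness just proved then gives $\bH\ge\tau\T_0-C$; compare \cite[Theorem 2.1]{LNSS}.

By \eqref{eq:exp} and \eqref{eq:Rform}, if $\delta'$ is small, then $H_N\ge N\E(u_0)+\frac\tau2\T_0-C$ as forms on the subspace $\N_0\le\delta'N$. Define $\Psi_N^\circ$ as in Step 2, with $\delta'$ in place of $\delta$. Then $\langle\T_0\rangle_{\Psi_N^\circ}\le C$. By Lemmas \ref{lem:cut} and \ref{lem:move}, the vector $\Phi_N=U_{u_0}f(\N_0/M)\Psi_N^\circ$ satisfies
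\[
\|\Phi_N-U_{u_0}\Psi_N\|+\|(\bH-\lambda)\Phi_N\|\le CM^{-1/2}+o(1).
\]
Letting $N\to\infty$ and then $M\to\infty$ proves (iii).
\end{proof}

\section{Proof of Theorems \ref{thm:global} and \ref{thm:ti}: Arbitrary minimizers}\label{sec:global}

From now on we take $\theta=0$, so that $G=(H_N-E_N+1)^{-1}$. For a unit vector $u$, let $\widehat n_u=1-\N_u/N$. We use high powers of $\widehat n_u$ to isolate one condensate, as in \cite[Section 6]{NS}.

\begin{lemma}[Extracting a condensate]\label{lem:split}
Let $\Psi_N$ be a quasimode of $H_N-E_N$ at a bounded sequence $t_N$, and assume \eqref{eq:deF}. Let $u\in\gQ$ be a unit vector in $\supp\rho$. If $k_N\to\infty$ slowly enough, then the normalization of $\widehat n_u^{k_N}\Psi_N$ is within distance $o(1)$ of a quasimode $\Psi'_N$ of $H_N-E_N$ at $t_N$ with $\langle\N_u\rangle_{\Psi_N'}=o(N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:deF}, $\langle\widehat n_u^k\rangle_{\Psi_N}\to m_k:=\int|\langle u,v\rangle|^{2k}d\rho(v)$. Since $u\in\supp\rho$, we have $m_k>0$ and $m_{2k+1}/m_{2k}\to1$ as $k\to\infty$.

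Put $\nu_N=(1+t_N)^{-1}$. Then $(G-\nu_N)\Psi_N\to0$, and $\|[G,\widehat n_u^k]\|\le CkN^{-1/2}$ by Lemma \ref{lem:comm}. So, if $k_N\to\infty$ slowly enough, the normalization $\Phi_N$ of $\widehat n_u^{k_N}\Psi_N$ satisfies $\langle\widehat n_u\rangle_{\Phi_N}\to1$ and $(G-\nu_N)\Phi_N\to0$. Take $\Psi_N'=G\Phi_N/\|G\Phi_N\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For a trapped gas, \eqref{eq:compact} holds because $\Tr(T\gamma^{(1)}_{\Psi_N})$ is bounded.

\smallskip\noindent{\bf Step 1} (Limit points of the spectrum). Let $\Psi_N$ be a quasimode of $H_N-N\eH$ at $\lambda_N$. Suppose that $\lambda_N$ and $N\eH+\lambda_N-E_N$ are bounded from above, and pass to a subsequence satisfying \eqref{eq:deF}. By \eqref{eq:compact}, $\rho$ lives on the unit sphere, so the convergence in \eqref{eq:deF} holds in trace norm. We have $N^{-1}\langle H_N\rangle_{\Psi_N}=\frac12\Tr(H_2\gamma^{(2)}_{\Psi_N})$, and $H_2$ is bounded from below. Lower semicontinuity therefore gives $\int\E\,d\rho\le\eH$. The set $\M$ is closed in $\gH$, so $\supp\rho\subset\M$. Lemma \ref{lem:split} and Theorem \ref{thm:local}(i) now show that, along the subsequence,
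\begin{equation}\label{eq:supp}
\dist(\lambda_N,\Sigma(u))\to0\qquad\text{for every }u\in\supp\rho .
\end{equation}

We first take $\lambda_N=E_N-N\eH\le0$. Then \eqref{eq:supp} shows that $\M\neq\emptyset$ and that no subsequence of $E_N-N\eH$ tends to $-\infty$. Thus $E_N\ge N\eH-C$, and \eqref{eq:supp} applies to all bounded sequences $\lambda_N$. This proves the first statement in (iii). It also shows that every limit point of a sequence $\lambda_N\in\sigma(H_N-N\eH)$ belongs to $\Sigma$.

Conversely, by Theorem \ref{thm:local}(ii), every point of $\Sigma$, and hence of $\overline\Sigma$, is the limit of such a sequence, defined for all $N$. So $\Sigma$ is closed and bounded from below, and (ii) and \eqref{eq:gse} follow.

\smallskip\noindent{\bf Step 2} (Eigenvectors). Suppose that $u\in\M$ and $0\neq z\in\K_u$. The Weyl operators $W(t)=\exp t(a^\dagger(z)-a(z))$ preserve $D(\T_u^{1/2})$, which is a form core for $\bH_u$. Conjugation by $W(t)$ changes the form of $\bH_u$ by $t^2q_u(z)$ plus a linear term whose coefficient is the Hessian applied to $z$. Both vanish, so $W(t)$ commutes with $\bH_u$. Since $W(t)\rightharpoonup0$ as $t\to\infty$, the operator $\bH_u$ has no eigenvalue of finite multiplicity. Its spectrum is purely essential.

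Now let $\lambda<\inf\ess(\bH_\M)$. Only finitely many $u$, up to phases, satisfy $\inf\sigma(\bH_u)\le\lambda$, and by the above they are non-degenerate. Let $\Psi_N$ be as in (iii), and pass to a subsequence satisfying \eqref{eq:deF}. Then $\supp\rho$ consists of the phase multiples of some of the $f_j$. Summing over those $j$, we have
\[
\lim_{N\to\infty}\Big\|\Psi_N-\sum_j\widehat n_{f_j}^k\Psi_N\Big\|^2=\int\Big(1-\sum_j|\langle f_j,v\rangle|^{2k}\Big)^2d\rho(v),
\]
which tends to zero as $k\to\infty$. Thus $\Psi_N=\sum_j\widehat n_{f_j}^{k_N}\Psi_N+o(1)$ if $k_N\to\infty$ slowly enough. The point $\lambda$ is isolated in $\sigma(\bH_{f_j})$. By Lemma \ref{lem:split} and Theorem \ref{thm:local}(iii), the $j$-th term is within $o(1)$ of $U_{f_j}^\dagger\ker(\bH_{f_j}-\lambda)$. Every subsequence contains one to which this argument applies, so (iii) is proved.

\smallskip\noindent{\bf Step 3} (Min-max values). For $u\in\M$ and $\Phi\in\cD_u$, Lemma \ref{lem:move} gives
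\[
\|(H_N-N\eH)U_u^\dagger\Phi-U_u^\dagger\bH_u\Phi\|\to0 .
\]
If $v\in\M$ is not a multiple of $u$, then $\langle U_u^\dagger\Phi,U_v^\dagger\Phi'\rangle\to0$ for all finite-particle vectors $\Phi,\Phi'$. Indeed, by \eqref{eq:fluct} these are approximate eigenvectors of $\widehat n_u$, with eigenvalues $1$ and $|\langle u,v\rangle|^2<1$. The algebraic direct sum of the spaces $\cD_u$ is a core for $\bH_\M$. The min-max principle therefore yields
\[
\limsup_{N\to\infty}(\mu_\ell(H_N)-N\eH)\le\mu_\ell(\bH_\M).
\]

Suppose that $\mu_\ell(H_N)-N\eH\le\lambda'<\mu_\ell(\bH_\M)$ along a subsequence. Then $H_N-N\eH$ has $\ell$ orthonormal quasimodes, at the values $\mu_i(H_N)-N\eH$ with $i\le\ell$. We may assume that these values converge. By (iii), all $\ell$ quasimodes approach the span of the vectors $U_u^\dagger\Phi$, where $\Phi\in\F_u$ is an eigenvector of $\bH_u$ with eigenvalue at most $\lambda'$. This span has dimension less than $\ell$, a contradiction. This proves (i).
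\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ti}]
By \eqref{eq:w}, $w$ is locally square integrable. Since $d\le3$ and $w\to0$ at infinity, $|u|^2*w$ is relatively compact with respect to $-\Delta$. For $u\in\M$ we have $\mu_u=2\eH-\|u\|_T^2<1$, so \eqref{eq:gap} holds. Theorem \ref{thm:local}(ii) gives $\limsup(E_N-N\eH)\le\inf\sigma(\bH_u)$ for every $u\in\M$.

For the lower bound, we construct a quasimode at $E_N$ that does not spread out. Start with any quasimode $\Psi_N$ at $E_N$. In this state $\langle w(x_1-x_2)\rangle\le2(\eH-1)+o(1)$ and $\langle w^2\rangle\le C$. Hence, for some fixed $r$, the probability of $|x_1-x_2|\le r$ is bounded below by a positive constant. Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the ball of radius $r+\sqrt d$, and put $n_z=N^{-1}\sum_i\chi(x_i-z)$ for $z\in\mathbb Z^d$. Then
\[
\sum_z\|n_z\Psi_N\|^2\ge c,\qquad\sum_zn_z\le C,\qquad\sum_z|\nabla n_z|^2\le C/N .
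\]
The IMS formula gives $\sum_z\langle H_N-E_N\rangle_{n_z\Psi_N}\to0$, and all terms of this sum are non-negative.

For a small fixed $c'>0$, the sites with $\langle n_z^2\rangle\ge c'\langle n_z\rangle$ contribute at least $c/2$ to $\sum_z\|n_z\Psi_N\|^2$. At such sites, $\langle n_z^3\rangle\ge c'\langle n_z^2\rangle$ by the Cauchy--Schwarz inequality. So for one of them, the normalization of $n_z\Psi_N$ has energy $E_N+o(1)$ and satisfies $\langle n_z\rangle\ge c'$. We translate $z$ to the origin. By Rellich's theorem, no de Finetti measure of the resulting sequence equals $\delta_0$. A spectral projection onto a slowly shrinking interval $[E_N,E_N+o(1)]$ changes these vectors by $o(1)$, and turns them into a quasimode at $E_N$.

Let $e(\tau)$ be the infimum of $\E(v)-\|v\|^2$ over $\|v\|^2=\tau$. By \cite[Theorem 1.1(ii)]{LNR}, any de Finetti measure of a sequence with energy $E_N+o(N)$ is supported on minimizers $v$ for $e(\|v\|^2)$ that satisfy $e(\|v\|^2)+e(1-\|v\|^2)=e(1)$. Since $e(\tau)\ge\tau^2e(1)$ and $e(1)<0$, this forces $v=0$ or $v\in\M$. Hence, along any subsequence on which \eqref{eq:deF} holds for our quasimode, $\supp\rho$ contains some $u\in\M$. Lemma \ref{lem:split} and Theorem \ref{thm:local}(i) give $\liminf(E_N-N\eH)\ge\inf\sigma(\bH_u)$ along this subsequence. Together with the upper bound, this proves \eqref{eq:gse}.
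\end{proof}

\section{Proof of Theorem \ref{thm:sharp}: Optimality}\label{sec:sharp}

\begin{proof}[Proof of (a)]
Let $\Omega$ be the union of $I_1=(0,1)$, $I_2=(2,3)$, $I_3=(8,9)$ and $I_4=(12,13)$. The sets $I_i-I_j$ with $i\ne j$ are disjoint from each other and from $(-1,1)$. Hence there is a bounded even $w$ such that, on $\Omega^2$,
\[
w(x-y)=\sigma(x)\tau(y)+\tau(x)\sigma(y),\qquad\sigma=1_{I_1}-1_{I_2},\quad\tau=1_{I_3}-1_{I_4}.
\]
Complete $u_0,u_1=(1_{I_1}\pm1_{I_2})/\sqrt2$ and $u_2,u_3=(1_{I_3}\pm1_{I_4})/\sqrt2$ to an orthonormal basis $(u_j)_{j\ge0}$. Let $T=2+h$, where $h$ is diagonal in this basis, with eigenvalues $0,2,1,-1$ on $u_0,\dots,u_3$ and $j$ on $u_j$ for $j\ge4$. Then $|u_0|^2*w$, $k_{u_0}$ and $K_{u_0}$ all vanish. So $u_0$ is stationary, its Hessian is invertible, and $\bH_{u_0}=\dG(h)$ has spectrum $\mathbb Z$.

Write $a_j=a(u_j)$ and $n_j=a_j^\dagger a_j$, and let $m=\lfloor\eps N^{1/3}\rfloor$. Consider the states in which only $u_0,\dots,u_3$ are occupied and $n_2+n_3=4m$. They form a finite-dimensional invariant subspace, on which
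\[
H_N-N\E(u_0)=2n_1+n_2-n_3+\cR,\qquad\cR=\frac{(a_0^\dagger a_1+a_1^\dagger a_0)(a_2^\dagger a_3+a_3^\dagger a_2)}{N-1}.
\]
Let $\Psi$ be the normalized sum of the occupation number states with $(n_1,n_2,n_3)=(m,m,3m)$ and $(m+1,m-1,3m+1)$. Then $(2n_1+n_2-n_3)\Psi=0$, and
\[
\langle\cR\rangle_\Psi=\frac{\sqrt{(m+1)(N-5m)m(3m+1)}}{N-1}\to\sqrt3\,\eps^{3/2},\qquad\|\cR\Psi\|^2\le C\eps^3
\]
for large $N$, with an absolute constant $C$.

Suppose that there is no eigenvalue in $[\frac12\eps^{3/2},\frac12]$ on this subspace. Then every eigenvalue satisfies $\lambda\le\frac12\eps^{3/2}+2\lambda^2$. It follows that $\langle\cR\rangle_\Psi\le\frac12\eps^{3/2}+2C\eps^3$, which is false for small $\eps$ and large $N$. So such an eigenvalue exists. Since $\|\cR\|\le8m$, its eigenvector satisfies $2\langle n_1\rangle\le\frac12+12m$. Thus $\langle\N_{u_0}\rangle\le11m\le N^{1/3}$ if $\eps\le\frac1{11}$.
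\end{proof}

\begin{proof}[Proof of (b)]
We use an attractive gas on a rotating ring, at its critical coupling. Let $\Omega=(0,2\pi)$ and $e_k=e^{ikx}/\sqrt{2\pi}$. Put
\[
T=1+t,\qquad te_k=t_ke_k,\quad t_k=k^2-k/2,\qquad w(x)=-2\beta\cos x,\quad\beta=\tfrac38 .
\]
Then $t_1=\frac12$, $t_{-1}=\frac32$ and $1/t_1+1/t_{-1}=1/\beta$. Let $u_0=e_0$ and $Q=Q_{u_0}$. We claim that
\begin{equation}\label{eq:quartic}
H_N-N\ge\frac{\N_{u_0}(\N_{u_0}-1)}{4(N-1)}-4 .
\end{equation}

Multiplication by $e^{ix}$ equals $S=B_+^\dagger+B_-$, where $B_\pm=\sum_{k\ge1}|e_{\pm(k-1)}\rangle\langle e_{\pm k}|$. We have
\[
H_N-N\ge\dG(t)-\frac\beta{N-1}\dG(S)^\dagger\dG(S).
\]
For a unit vector $\Psi$, the Cauchy--Schwarz inequality gives
\begin{align*}
\beta\|\dG(S)\Psi\|^2&\le t_1\|\dG(B_+^\dagger)\Psi\|^2+t_{-1}\|\dG(B_-)\Psi\|^2\\
&\le2N+N(N-1)\sum_\pm t_{\pm1}\langle B_\pm^\dagger\otimes B_\pm\rangle_\Psi ,
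\end{align*}
where the tensor products act on the first two particles. Let $\Psi_{k,l}$ be the Fourier coefficients of $\Psi$ in these two variables. Using $\Psi_{k,l}=\Psi_{l,k}$, we find
\[
\langle B_+^\dagger\otimes B_+\rangle_\Psi=\sum_{k,l\ge1}\langle\Psi_{k,l-1},\Psi_{l,k-1}\rangle\le\sum_{k,l\ge1}\frac{t_k}{t_l}\|\Psi_{k,l-1}\|^2 ,
\]
and the analogous bound holds for $B_-$. Since $t_{\pm1}/t_{\pm l}\le\frac12$ for $l\ge2$, we obtain
\[
\sum_\pm t_{\pm1}\langle B_\pm^\dagger\otimes B_\pm\rangle_\Psi\le\langle t\otimes(1-Q/2)\rangle_\Psi .
\]
Thus $\langle H_N\rangle_\Psi-N\ge\frac N2\langle t\otimes Q\rangle_\Psi-4$. As $t\ge Q/2$, this proves \eqref{eq:quartic}.

Testing \eqref{eq:quartic} with $u^{\otimes N}$ and letting $N\to\infty$ gives $\E(u)\ge1+\frac14\|Qu\|^4$. So $\eH=1$, and $u_0$ is the only minimizer up to a phase. With $a_k=a(e_k)$, the Bogoliubov Hamiltonian is
\begin{align*}
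\bH_{u_0}&=\tfrac18a_1^\dagger a_1+\tfrac98a_{-1}^\dagger a_{-1}-\tfrac38(a_1^\dagger a_{-1}^\dagger+a_1a_{-1})+\sum_{|k|\ge2}t_ka_k^\dagger a_k\\
&=b^\dagger b-\tfrac18+\sum_{|k|\ge2}t_ka_k^\dagger a_k ,
\end{align*}
where $b=(3a_{-1}-a_1^\dagger)/\sqrt8$ satisfies $[b,b^\dagger]=1$ and commutes with the modes $|k|\ge2$. Its spectrum lies in $-\frac18+\frac12\mathbb N_0$ and contains $-\frac18$.

The Hessian vanishes on $\{3\overline\zeta e_1+\zeta e_{-1}:\zeta\in\mathbb C\}$, whereas the minimizer is isolated. So $u_0$ is not Morse--Bott, and $\Sigma=[-\frac18,\infty)$. By Theorem \ref{thm:global}(ii), every $\lambda\ge-\frac18$ is a limit of eigenvalues of $H_N-N\eH$. By \eqref{eq:quartic}, the corresponding eigenvectors satisfy $\langle\N_{u_0}\rangle=O(N^{1/2})$.
\end{proof}

\end{document}
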